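\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathcal{T}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ten}{\otimes}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\rad}{\operatorname{\mathsf{rad}}}
\newcommand{\Irr}{\operatorname{\mathsf{Irr}}}
\newcommand{\modd}{\operatorname{\mathsf{mod}}}
\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\ind}{\operatorname{\mathsf{ind}}}
\newcommand{\colim}{\operatorname{\mathsf{colim}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\title[Finite triangulated categories via the separated quiver]{Triangulated categories with finitely many indecomposables via the separated quiver}
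\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Amiot's theorem that a connected, standard, algebraic triangulated category with finitely many indecomposables is triangle equivalent to an orbit category $\cd^b(\modd k\Delta)/\Phi$ of Dynkin type. It includes a proof of the theorem of Xiao and Zhu that the Auslander-Reiten quiver is $\Z\Delta/G$. The tree $\Delta$ appears as a component of the separated quiver and $G$ as a subgroup of $\Z$, so that neither universal covers nor a classification of automorphism groups is needed. The covering property follows from a dimension count, and the triangle equivalence is given by an explicit formula.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $k$ is an algebraically closed field and $\T$ is a small $k$-linear triangulated category in which idempotents split. We impose two conditions:

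\hspace{.2in} a) the morphism spaces of $\T$ have finite dimension;

\hspace{.2in} b) $\T$ is \emph{locally finite}: each indecomposable admits non-zero morphisms to only finitely many indecomposables, up to isomorphism.

Condition b) is equivalent to its dual \cite{XZ1,XZ2}. We call $\T$ \emph{finite} if it has finitely many indecomposables up to isomorphism; then b) and its dual are automatic. Our aim is a simpler proof of the following result \cite[Theorem 7.2]{Am}.

\begin{mainthm}[Amiot]
If $\T$ is finite, connected, standard and algebraic, then it is triangle equivalent to $\cd^b(\modd k\Delta)/\Phi$ for a Dynkin quiver $\Delta$ of type $\mathbb A$, $\mathbb D$ or $\mathbb E$ and an autoequivalence $\Phi$.
\end{mainthm}

The known proof has three stages.

\hspace{.2in}(1) The Auslander-Reiten quiver is $\Z\Delta/G$, by a theorem of J.~Xiao and B.~Zhu \cite{XZ2}. In \cite{Am} one studies compositions along sectional paths, removes the loops, applies C.~Riedtmann's structure theorem \cite{Rie} and the classification of subadditive functions \cite{HPR}, and restores the loops. That $G$ is cyclic is read from a list of the possible groups. The account in \cite{Kr} refers to the same arguments.

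\hspace{.2in}(2) Riedtmann's method gives a covering functor $\cd^b(\modd k\Delta)\to\T$.

\hspace{.2in}(3) This functor and a generator of $G$ are lifted to bimodules. For the generator, the details were supplied by B.~Keller \cite{Ke3}, using Heller's description of the suspension and a lifting theorem for tilting objects. One concludes by the universal property of dg orbit categories, stated in \cite{Ke1} and proved in detail in \cite{FKQ}.

F.~Muro \cite{Mu} has since proved a more general uniqueness theorem for enhancements, by means of Hochschild cohomology and the homotopy theory of operads.

We keep these three stages and shorten each of them. In (1), we apply the usual length function to the \emph{separated quiver} of the Auslander-Reiten quiver. This graph is bipartite, so loops play no special role, and a sum of squares shows that its components are Dynkin trees. Gluing copies of it end to end gives a disjoint union of quivers $\Z\Delta$ on which $\Z$ acts, and $G$ is the stabilizer of one of them. In (2), the map which has to be bijective is easily seen to be surjective. The dimensions on its two sides solve the same invertible linear system, so they agree. In (3), a single proposition lifts both functors. A telescope then makes the invariance under $\Phi$ strict, and the equivalence can be written down without a universal property. Apart from the basics of Auslander-Reiten theory and of dg modules, the proof only uses D.~Happel's description of the derived category of a Dynkin quiver.

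Many ingredients are borrowed. The length function and lemma \ref{length} are those of \cite{XZ2,Am,Kr}, and lemma \ref{graph} is an easy case of Vinberg's criterion \cite{HPR}. Separated quivers go back to P.~Gabriel \cite{Ga}, and J.~Y.~Guo \cite{Guo} uses their $\Z$-fold version for graded selfinjective algebras. Lemma \ref{knit} is the knitting argument of \cite{Rie,Am}. The cylinder in proposition \ref{lift} is a special case of a lemma of M.~Van den Bergh \cite[Appendix]{KR}, which is also used in \cite{Am}. The telescope is a familiar device. We have not found in the literature this use of the separated quiver, nor the counting proof of the covering property.

Section \ref{ar} collects what we need on Auslander-Reiten triangles. Sections \ref{struc}, \ref{cov} and \ref{alg} carry out the three stages. Section \ref{std}, which is not needed for the theorem, recovers Amiot's numerical criterion for standardness in a uniform way. We do not discuss the towers of triangulated categories or the non standard examples treated in \cite{Am}.

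\section*{Notation and terminology}

The suspension is denoted by $S$, and $\ind\T$ is a full subcategory containing one indecomposable from each isoclass. For indecomposables $X$ and $Y$ we put $\Irr(X,Y)=\rad(X,Y)/\rad^2(X,Y)$. The \emph{AR-quiver} has the objects of $\ind\T$ as vertices and $a_{XY}=\dim\Irr(X,Y)$ arrows from $X$ to $Y$. Its \emph{components} are taken with respect to the arrows and the translation $\tau$, and $\T$ is \emph{connected} if there is only one.

The \emph{mesh category} $k(\Gamma)$ of a stable translation quiver without multiple arrows is its $k$-linear path category modulo, for each vertex $z$, the sum of the paths $\tau z\to y\to z$. The category $\T$ is \emph{standard} if $\ind\T$ is $k$-linearly equivalent to the mesh category of its AR-quiver (see also remark \ref{variant}). A group $G$ of automorphisms of a translation quiver is \emph{weakly admissible} if $v$ and $gv$ have no common successor for any vertex $v$ and any $g\neq1$ in $G$.

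For a small dg category $\ca$, we write $\cd\ca$ for its derived category and $\per\ca$ for its perfect derived category. The category $\T$ is \emph{algebraic} if it is triangle equivalent to some $\per\ca$. As idempotents split, this is the same as being the stable category of a $k$-linear Frobenius category \cite[3.6]{Ke2}.

\section{Auslander-Reiten triangles}\label{ar}

Let $Z$ be indecomposable. The space $\bigoplus_{U\in\ind\T}\rad(U,Z)$ is finite-dimensional. Taking a basis as the components of one morphism to $Z$ and discarding superfluous summands, we obtain a sink (\emph{i.e.} minimal right almost split) morphism. Dually, source morphisms exist. The following classical facts therefore apply.

\hspace{.2in}(A1) Each sink morphism is the second morphism, and each source morphism the first morphism, of an AR-triangle $\tau Z\to E\to Z\to S\tau Z$ \cite[I.4]{Ha}. The translation $\tau$ is induced by an autoequivalence \cite[I.2]{RV}.

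\hspace{.2in}(A2) A radical morphism $X\to\bigoplus_jY_j$, with $X$ and the $Y_j$ in $\ind\T$, is a source morphism if and only if, for each $Y\in\ind\T$, its components with target $Y$ give a basis of $\Irr(X,Y)$. The dual statement holds for sink morphisms \cite[2.2]{Rin}.

In particular $a_{\tau Y,X}=a_{XY}$. For an object $Z$, put
$$\ell_\T(Z)=\sum_{U\in\ind\T}\dim\Hom_\T(U,Z).$$
This function is additive on direct sums and invariant under $\tau$.

\begin{lem}\label{length}
For each AR-triangle $\tau Z\to E\to Z\to S\tau Z$, we have $2\ell_\T(Z)-\ell_\T(E)=2$.
\end{lem}

\begin{proof}
For $U$ indecomposable, consider the exact sequence
$$\Hom(U,S^{-1}Z)\to\Hom(U,\tau Z)\to\Hom(U,E)\to\Hom(U,Z)\to\Hom(U,S\tau Z).$$
The last map has kernel $\rad(U,Z)$. So its rank is $1$ if $U\simeq Z$ and $0$ otherwise. Likewise, the first map has rank $1$ if $U\simeq S^{-1}Z$ and $0$ otherwise. Summing over $U$ gives $\ell_\T(\tau Z)-\ell_\T(E)+\ell_\T(Z)=2$.
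\end{proof}

\begin{lem}\label{recog}
Let $u:X\to E$ be a source morphism and $v:E\to Z$ a morphism with $Z$ indecomposable, $vu=0$ and $v\notin\rad^2$. Then $u$ and $v$ are the first two morphisms of an AR-triangle.
\end{lem}

\begin{proof}
Let $v':E\to Z'$ follow $u$ in an AR-triangle. Then $v=tv'$ for some $t:Z'\to Z$. Since $v'$ is radical, $t$ is not, so $t$ is invertible.
\end{proof}

\section{Structure of the Auslander-Reiten quiver}\label{struc}

Let $\Delta$ be a bipartite graph with vertex set $I_0\sqcup I_1$. The translation quiver $\Z\Delta$ has vertices $(n,i)$ with $n\in\Z$ and $i\in I_{n\bmod 2}$. It has an arrow $(n,i)\to(n+1,j)$ for each edge between $i$ and $j$, and $\tau(n,i)=(n-2,i)$. For a tree, this is the usual repetition quiver. We call $n$ the \emph{column} of $(n,i)$.

\begin{thm}[Xiao-Zhu]\label{structure}
Let $\Gamma$ be a component of the AR-quiver of $\T$. Then $\Gamma$ has no multiple arrows, and $\Gamma\simeq\Z\Delta/G$ for a Dynkin tree $\Delta$ of type $\mathbb A$, $\mathbb D$ or $\mathbb E$ and a weakly admissible group $G$. Either $G$ is trivial, or it is generated by an automorphism $g$ which raises all columns by an integer $m>0$. The first case occurs exactly when $\Gamma$ is infinite. The tree $\Delta$ is unique up to isomorphism, and $G$ is unique up to conjugacy.
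\end{thm}

\subsection{The separated quiver}

\begin{lem}\label{graph}
Let $\Delta$ be a connected, locally finite graph without loops. Suppose that there are positive numbers $d_i$ such that, for each vertex $i$,
\begin{equation}\label{cartan}
2d_i-\sum_{j\sim i}d_j=2,
\end{equation}
where the sum runs over the edges at $i$. Then $\Delta$ is a Dynkin tree of type $\mathbb A$, $\mathbb D$ or $\mathbb E$, and the system \eqref{cartan} has no other solution.
\end{lem}

\begin{proof}
If $\Delta$ were infinite, it would contain an infinite path with distinct vertices. Along this path, the increments of $d$ would drop by at least $2$ at each step, and $d$ would become negative. So $\Delta$ is finite. Expanding the squares and using \eqref{cartan}, we find for real numbers $t_i$
$$\sum_it_i^2-\sum_{\text{edges }ij}t_it_j=\frac12\sum_{\text{edges }ij}d_id_j\Big(\frac{t_i}{d_i}-\frac{t_j}{d_j}\Big)^2+\sum_i\frac{t_i^2}{d_i}.$$
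Thus the Cartan matrix of $\Delta$, which is the matrix of the system \eqref{cartan}, is positive definite. This gives both assertions.
\end{proof}

The \emph{separated graph} $\Gamma^s$ has two vertices $x_0$ and $x_1$ for each vertex $x$ of $\Gamma$, and $a_{xy}$ edges between $x_0$ and $y_1$. By (A2), the neighbours of $x_0$, counted with multiplicity, correspond to the summands of the middle term of the AR-triangle starting at $x$. Those of $x_1$ correspond in the same way to the AR-triangle ending at $x$. By lemma \ref{length}, the numbers $d_{x_0}=d_{x_1}=\ell_\T(x)$ satisfy \eqref{cartan}. Hence \emph{every component of $\Gamma^s$ is a Dynkin tree}. In particular $a_{xy}\leq1$.

\subsection{Proof of theorem \ref{structure}}

Let $\widetilde\Gamma$ be the translation quiver whose vertices are the pairs $(n,x)$ with $n\in\Z$ and $x\in\Gamma$. It has an arrow $(n,x)\to(n+1,y)$ for each arrow $x\to y$, and $\tau(n,x)=(n-2,\tau x)$. Consider the map
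$$\Z\Gamma^s\longrightarrow\widetilde\Gamma,\qquad(2r+\epsilon,x_\epsilon)\longmapsto(2r+\epsilon,\tau^{-r}x)\qquad(r\in\Z,\ \epsilon=0,1).$$
It is bijective on vertices and commutes with $\tau$. It is also bijective on arrows, because $a_{xy}=a_{\tau^{-r}x,\tau^{-r}y}=a_{\tau^{-r}y,\tau^{-r-1}x}$. So the components of $\widetilde\Gamma$ are the $\Z\Delta$, where $\Delta$ runs through the components of $\Gamma^s$. Fix one of them.

The group $\Z$ acts freely on $\widetilde\Gamma$ through $s(n,x)=(n+1,x)$, with quotient $\Gamma$. Since $\Gamma$ is connected and walks in $\Gamma$ lift to $\widetilde\Gamma$, each component maps onto $\Gamma$. Therefore $\Z$ permutes the components transitively, and $\Gamma=\Z\Delta/G$, where $G$ is the stabilizer of $\Z\Delta$. As a subgroup of $\Z$, it is generated by $g=s^m$ for some $m\geq0$. Its non trivial elements move the columns, so it is weakly admissible. The quotient is finite if and only if $m>0$.

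For uniqueness, let $q:\Z\Delta'\to\Z\Delta'/G'\simeq\Gamma$ be another presentation, with $\Delta'$ a tree and $G'$ weakly admissible. Then $q$ is bijective on the successors of each vertex. So is the morphism $(n,i)\mapsto(n,q(n,i))$ from $\Z\Delta'$ to $\widetilde\Gamma$. After composition with a power of $s$, it lands in $\Z\Delta$. On $\tau$-orbits it induces a covering of graphs $\Delta'\to\Delta$, which is an isomorphism because $\Delta$ is a tree. Hence $\Z\Delta'\simeq\Z\Delta$ over $\Gamma$. An automorphism over $\Gamma$ is determined by the image of one vertex, and both $G$ and $G'$ are transitive on the fibres. So each is the group of all automorphisms over $\Gamma$, and they correspond. \qed

\section{Mesh functors are coverings}\label{cov}

Let $\Delta$ be a Dynkin tree and $Q$ the full subquiver of $\Z\Delta$ on the columns $0$ and $1$. Thus $Q$ is $\Delta$ with all edges oriented from $I_0$ to $I_1$. Let $A=kQ$ be its path category and $\cd=\cd^b(\modd A)$. We use Happel's theorem \cite[I.5]{Ha} in the following form. \emph{The category $\cd$ is locally finite, and there is an equivalence $k(\Z\Delta)\simeq\ind\cd$ under which the vertices of $Q$ are the indecomposable projectives and each mesh
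$$v\longrightarrow\bigoplus_{v\to w}w\longrightarrow\tau^{-1}v$$
consists of the first two morphisms of an AR-triangle.} We identify these two categories.

\begin{df}
A $k$-linear functor from $\cd$ to a triangulated category has the \emph{AR-property} if it sends each mesh to the first two morphisms of a triangle. It is a \emph{mesh functor} if these triangles can be taken to be AR-triangles.
\end{df}

Every triangle functor has the AR-property.

\begin{lem}\label{knit}
Two functors $F$ and $F'$ with the AR-property which are isomorphic on $kQ$ are isomorphic.
\end{lem}

\begin{proof}
Suppose that we have isomorphisms $Fv\to F'v$ on the columns $n$ and $n+1$, commuting with the arrows between them. For each $v$ in column $n$, we complete the resulting square to a morphism between the two triangles given by the mesh starting at $v$. Its third component $F\tau^{-1}v\to F'\tau^{-1}v$ is invertible and commutes with the arrows ending at $\tau^{-1}v$. This extends the isomorphism to column $n+2$. Dually, it extends to column $n-1$. We start with $n=0$ and continue in both directions.
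\end{proof}

\begin{prop}\label{covering}
Let $F:\cd\to\T$ be a mesh functor, $z$ a vertex of $\Z\Delta$ and $U\in\ind\T$. For each vertex $v$ with $Fv\simeq U$, choose any isomorphism $\gamma_v:U\to Fv$. Then the map
$$\bigoplus_{Fv\simeq U}\Hom_\cd(v,z)\longrightarrow\Hom_\T(U,Fz),\qquad(f_v)\longmapsto\sum_vF(f_v)\gamma_v,$$
is bijective.
\end{prop}

\begin{proof}
The arrows ending at $z$ are sent to the components of a sink morphism. So each $f:U\to Fz$ can be written
$$f=\lambda\gamma_z+\sum_{\alpha:y\to z}F(\alpha)f_\alpha,$$
with $\lambda\in k$, the first term being absent if $Fz\not\simeq U$. We repeat this with the $f_\alpha$. After $r$ steps, $f$ is congruent modulo the image of our map to a sum of morphisms $F(b)f_b$, where $b$ is a path of length $r$ ending at $z$. For large $r$ these paths vanish, since $\cd$ is locally finite. So the map is surjective.

Now take the sum over all $U$. The source has dimension $\ell_\cd(z)$ and the target has dimension $\ell_\T(Fz)$. Both numbers depend only on the $\tau$-orbit of $z$, so they define functions on the vertices of $\Delta$. By lemma \ref{length}, applied in $\cd$ and in $\T$, both functions solve \eqref{cartan}. They are therefore equal, and our surjections are bijections.
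\end{proof}

\section{Algebraic case}\label{alg}

\begin{thm}\label{main}
Suppose that $\T$ is finite, connected, standard and algebraic, with AR-quiver $\Z\Delta/G$. Then there is a complex of $A$-$A$-bimodules $Y$ such that $\Phi=?\ten_AY$ is an autoequivalence of $\cd$ and $\T$ is triangle equivalent to $\cd/\Phi$. The equivalence is given by a dg bimodule.
\end{thm}

\subsection{The orbit category}

We recall the triangulated structure meant in the statement \cite[section 5]{Ke1}. Let $\cp$ be the dg category of bounded complexes of finitely generated projective $A$-modules, so that $H^0\cp=\cd$. Let $\Phi:\cp\to\cp$ be a dg functor inducing an autoequivalence of $\cd$. The \emph{dg orbit category} $\cb$ has the objects of $\cp$ and the morphism complexes
$$\cb(M,N)=\colim_p\bigoplus_{n\geq0}\cp(\Phi^nM,\Phi^pN),$$
with transition maps given by $\Phi$. Then $H^0\cb=\cd/\Phi$ has the morphism spaces $\bigoplus_{r\in\Z}\Hom_\cd(\Phi^rM,N)$. The Yoneda functor embeds it into $\cd\cb$, where it generates a triangulated subcategory $\cm$. When the embedding $\cd/\Phi\to\cm$ is an equivalence, it makes $\cd/\Phi$ triangulated. In our situation this will be part of the conclusion.

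\subsection{Lifting to bimodules}

Let $\ca$ be a small dg category. A dg $A$-$\ca$-bimodule $X$ consists of dg $\ca$-modules $X_i$, indexed by the vertices of $Q$, and of a chain map $X_i\to X_j$ for each arrow $i\to j$. The dg functor $F_X=?\ten_AX$ on $\cp$ induces a triangle functor $\cd\to\cd\ca$, also written $F_X$. Its restriction to $Q$ is the diagram of the $X_i$.

\begin{prop}\label{lift}
Let $E:\cd\to\cd\ca$ be a $k$-linear functor with the AR-property. There is a dg bimodule $X$ such that

\hspace{.2in} a) $F_X\simeq E$ as $k$-linear functors;

\hspace{.2in} b) whenever $X'$ is a dg bimodule with $F_X\simeq F_{X'}$ as $k$-linear functors, there is a quasi-isomorphism of dg bimodules $X\to X'$.

If $\ca=A$ and $E$ takes its values in $\cd$, the $X_i$ can be chosen in $\cp$.
\end{prop}

\begin{proof}
Choose cofibrant dg modules $Z_i$ representing the objects $Ei$, and choose them in $\cp$ in the last case. For $j\in I_1$, put $W_j=\bigoplus_{i\to j}Z_i$ and let $a_j:W_j\to Z_j$ be a chain map representing the images under $E$ of the arrows ending at $j$. Put $X_i=Z_i$ for $i\in I_0$. For $j\in I_1$, let $X_j$ be the mapping cylinder of $a_j$. The inclusions $W_j\to X_j$ define a bimodule $X$. The functors $F_X$ and $E$ are isomorphic on $kQ$, so a) follows from lemma \ref{knit}.

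In b), we represent the isomorphism on the vertices of $Q$ by chain maps $f_i:Z_i\to X'_i$. For $j\in I_1$, the map $W_j\to\bigoplus_{i\to j}X'_i\to X'_j$ and the map $f_ja_j$ are equal in $\cd\ca$. They are homotopic, since $W_j$ is cofibrant. These two maps and a homotopy give a chain map $X_j\to X'_j$ which restricts to the first map on $W_j$ and to $f_j$ on $Z_j$. We obtain a morphism of bimodules whose components are quasi-isomorphisms.
\end{proof}

\subsection{Proof of theorem \ref{main}}

We may assume $\T=\per\ca$. By theorem \ref{structure}, the AR-quiver is $\Gamma=\Z\Delta/\langle g\rangle$, with $g$ of infinite order and acting freely.

\medskip
\emph{Step 1: Two mesh functors.}
The automorphism $g$ induces an autoequivalence $\varphi$ of $\cd$. It permutes the meshes, so it is a mesh functor. Since $\T$ is standard, the composition $k(\Z\Delta)\to k(\Gamma)\simeq\ind\T$ extends to a functor $\pi:\cd\to\T$. It is essentially surjective, we have $\pi\varphi\simeq\pi$, and $\pi v\simeq\pi w$ if and only if $w$ lies in the $g$-orbit of $v$.

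The category $k(\Gamma)$ is $\Hom$-finite and graded by path length, so its arrows give bases of its spaces $\Irr$. By (A2), $\pi$ sends the first morphism of each mesh to a source morphism. If $\Delta\neq\mathbb A_1$, the image of the second one is not in $\rad^2$, and $\pi$ is a mesh functor by lemma \ref{recog}. If $\Delta=\mathbb A_1$, there are no arrows. We may then take the equivalence $k(\Gamma)\simeq\ind\T$ to be the identity on vertices, and $\pi$ is again a mesh functor.

\medskip
\emph{Step 2: Two bimodules.}
Proposition \ref{lift}, applied to $\pi$ and to $\varphi$, gives bimodules $X$ and $Y$ with $F_X\simeq\pi$ and $F_Y\simeq\varphi$, and with all $Y_i$ in $\cp$. So $\Phi=F_Y$ is a dg functor $\cp\to\cp$ which induces an autoequivalence of $\cd$. We have
$$F_{Y\ten_AX}=F_X\Phi\simeq\pi\varphi\simeq\pi\simeq F_X.$$
By part b) of the proposition, there is a quasi-isomorphism $c:X\to Y\ten_AX$.

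\medskip
\emph{Step 3: We may assume that $c$ is an isomorphism of dg bimodules.}
Put
$$X^\infty=\colim\big(X\xrightarrow{\ c\ }Y\ten_AX\xrightarrow{1\ten c}Y\ten_AY\ten_AX\xrightarrow{1\ten1\ten c}\cdots\big).$$
As the $Y_i$ are in $\cp$, the functor $Y\ten_A?$ preserves quasi-isomorphisms. Since filtered colimits are exact, $X\to X^\infty$ is a quasi-isomorphism. Moreover, $Y\ten_A?$ commutes with colimits and carries the displayed sequence to the same sequence without its first term. Thus $X^\infty$ is isomorphic to $Y\ten_AX^\infty$. We replace $X$ by $X^\infty$, which preserves the isomorphism $F_X\simeq\pi$.

\medskip
\emph{Step 4: The equivalence.}
Write $F=F_X$. We now have an isomorphism of dg functors $c:F\to F\Phi$. Define $c^n:F\to F\Phi^n$ by $c^0=1$ and $c^{n+1}_M=c_{\Phi^nM}\,c^n_M$. For $f\in\cp(\Phi^nM,\Phi^pN)$, put
$$\overline F(f)=(c^p_N)^{-1}\,F(f)\,c^n_M:\ FM\longrightarrow FN.$$
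The naturality of $c$ gives $\overline F(\Phi f)=\overline F(f)$, so $\overline F$ is defined on $\cb(M,N)$. It visibly respects differentials and composition. It is therefore a dg functor from $\cb$ to dg $\ca$-modules, that is, a dg $\cb$-$\ca$-bimodule. The derived tensor product with it is a triangle functor $L:\cd\cb\to\cd\ca$, whose restriction to $\cd/\Phi$ is induced by $\overline F$.

This restriction has essential image $\T$, because $F\simeq\pi$. Let $M$ and $N$ be indecomposable in $\cd$. On the summand $\Hom_\cd(\Phi^rM,N)$, the functor $\overline F$ is given by $f\mapsto F(f)\gamma_r$, for an isomorphism $\gamma_r:FM\to F\Phi^rM$ built from $c$. By step 1, the objects $\Phi^rM$ for $r\in\Z$ represent, without repetition, the indecomposables $v$ with $Fv\simeq FM$. Since $F\simeq\pi$ is a mesh functor, proposition \ref{covering} shows that $L$ is fully faithful on $\cd/\Phi$.

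Finally, $\cd/\Phi$ is stable under shifts and generates $\cm$. So $L$ maps $\cm$ into $\T$, and it is fully faithful on $\cm$ by the five lemma. As $\cd/\Phi\to\T$ is already essentially surjective, both functors
$$\cd/\Phi\longrightarrow\cm\xrightarrow{\ L\ }\T$$
are equivalences. Thus $\cd/\Phi$ is triangulated and triangle equivalent to $\T$. \qed

\begin{rk}\label{variant}
In the abstract of \cite{Am}, `standard' means $k$-linearly equivalent to an orbit category $\cd/\varphi$. The proof covers this meaning too, for any $k$-linear autoequivalence $\varphi$. In type $\mathbb A_1$, such a category is semisimple, hence standard in our sense. In the other types, let $\pi:\cd\to\cd/\varphi\simeq\T$ be the projection. By $\Hom$-finiteness, $\varphi$ acts freely on the isoclasses of indecomposables. The radical morphisms of $\cd$ therefore span the radical of $\cd/\varphi$, as they span a nilpotent ideal with semisimple quotient. Hence $\Irr(\pi v,\pi w)=\bigoplus_r\Irr(v,\varphi^rw)$. By (A2) and lemma \ref{recog}, both $\pi$ and $\varphi$ are mesh functors, and steps 2 to 4 apply unchanged.
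\end{rk}

\section{Particular cases of $k$-linear equivalence}\label{std}

Here $\T$ is connected, but need not be finite or algebraic. We keep the notation of theorem \ref{structure}, with $m=0$ when $G$ is trivial. Let $h$ be the Coxeter number of $\Delta$. We use one more known fact: the paths of length greater than $h-2$ vanish in $k(\Z\Delta)$. Equivalently, the preprojective algebra of $\Delta$ is zero in degrees above $h-2$ \cite{BBK}.

\begin{thm}
If $m=0$ or $m\geq h-2$, then $\T$ is standard.
\end{thm}

For $m>0$, this inequality describes the cases listed type by type in \cite[6.3]{Am}.

\begin{proof}
Let $p:\Z\Delta\to\Gamma$ be the projection. We construct a mesh functor $F$ with $Fv=p(v)$. Choose irreducible morphisms for the arrows of $Q$. Suppose that irreducible morphisms have been assigned to the arrows leaving column $n$. By (A2), those starting at a given $v$ form a source morphism. We complete it to an AR-triangle, whose second morphism defines $F$ on the arrows ending at $\tau^{-1}v$. We proceed dually towards the negative columns. If $m=0$, then $F$ is an equivalence by proposition \ref{covering}.

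Suppose $m>0$, and let $\alpha:v\to w$ be an arrow of $Q$. By proposition \ref{covering}, the space $\rad(Fv,Fw)$ is spanned by the images of the paths of positive length from the vertices $g^rv$ to $w$. Apart from $\alpha$, these paths have length at least $m+1>h-2$, so they vanish. Hence $F(g\alpha)$ is a non-zero multiple of $F(\alpha)$. Since $Q$ is a tree, suitable scalars at its vertices give an isomorphism between $F$ and $Fg$ on $kQ$. Lemma \ref{knit} then gives an isomorphism $c:F\to Fg$, and hence isomorphisms $c^r:F\to Fg^r$ for all $r\in\Z$.

Paths and meshes of $\Gamma$ lift uniquely once an end point is lifted, so $k(\Gamma)$ is the orbit category $k(\Z\Delta)/G$. Sending $f:g^rv\to w$ to $F(f)c^r_v$ defines an essentially surjective functor from this category to $\ind\T$. It is fully faithful by proposition \ref{covering}.
\end{proof}

\end{document}
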